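\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Per}{Per}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title{Dense orbits and periodic points on dendrites: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acosta, Hern\'andez-Guti\'errez, Naghmouchi and Oprocha proved that a dendrite map has dense periodic points as soon as some point other than an endpoint has a dense orbit. We give a short, self-contained proof. It rests on one observation: if a point lies on the arc joining two of its own iterates, then this arc contains a periodic point. The argument uses only connectedness and the order on an arc. It also shows that the periodic points which are not endpoints are dense.
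\end{abstract}

\maketitle

\section{Introduction}

Transitivity and density of periodic points are the two main ingredients of chaos in the sense of Devaney \cite{Dev}. In dimension one the first often forces the second. On the interval this follows from the fact that every recurrent point lies in the closure of the set of periodic points (see Coven and Hedlund \cite{CH}). The implication remains true on trees and, more generally, on dendrites containing a free arc (see \cite{DSS}).

On arbitrary dendrites it fails. A weakly mixing map constructed by Hoehn and Mouron \cite{HM} has only one periodic point \cite[Theorem~5.2]{AHNO}, and a further transitive example with this property is due to \v{S}pitalsk\'y \cite{Sp}. Acosta, Hern\'andez-Guti\'errez, Naghmouchi and Oprocha showed that in all such examples dense orbits can start only at endpoints. By \cite[Theorem~3.5]{AHNO}, if a point $x$ which is not an endpoint has a dense orbit, then periodic points are dense.

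Their proof uses the fixed point property of dendrites, the countability of the set of branch points, and the fact that the diameters of pairwise disjoint connected sets tend to zero. It then splits into two cases, according to whether a certain preimage of $x$ lies on a chosen arc or on a side branch. Each case is settled by a theorem of Mai and Shi \cite[Theorem~2.13]{MS}, quoted as \cite[Lemma~3.4]{AHNO}: if the orbits of $a$ and $b$ both enter the component of the complement of $\set{a,b}$ containing the open arc $(a,b)$, then this component contains a periodic point. Blokh's related theorem on recurrent points \cite[Theorem~1.9]{Bl13} does not apply directly, since it requires the orbit to return to $x$ along a single arc.

In this note we prove the theorem (Theorem~\ref{main}) with none of these tools and with no case distinction. The proof consists of Lemma~\ref{lem:arc} and a five-line deduction from it. The lemma finds a periodic point on a prescribed \emph{arc}, so side branches never have to be examined. For the same reason we obtain, in Corollary~\ref{cor:cut}, that the periodic points which are not endpoints are already dense.

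The individual steps of the lemma have precedents. Comparing the $m$th and $n$th iterates at time $mn$ is a classical device for interval maps (cf.\ \cite{CH}), used on dendrites in \cite{Bl13}. The idea of taking a time $k$ at which the orbit of $x$ under an iterate $g$ changes sides of $x$, so that $g^k([x,g(x)])$ contains $x$, is taken from \cite{AHNO}. Our last step is a version of the fixed point result of Blokh and Oversteegen for an arc whose ends are mapped outwards \cite[Proposition~3.1]{BO}; we prove it directly. The closest statement to the lemma known to us is Blokh's \cite[Corollary~2.12]{Bl15}. There a change of sides yields a periodic cut point somewhere in the tree spanned by an orbit segment, and this tree need not be small.

What we add is the passage from $g^k$ to $g^{k+1}$. The latter map stretches an initial piece of $[x,g(x)]$ over the whole of this arc, in the same direction, and so it has a fixed point in $[x,g(x)]$ itself.

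\section{Preliminaries}

\subsection{Dendrites}
A \emph{dendrite} is a locally connected metric continuum containing no simple closed curve. We exclude the one-point space, for which there is nothing to prove. Points $a\neq b$ of a dendrite $D$ are joined by exactly one arc, denoted $[a,b]$. We put $[a,a]=\set{a}$ and $(a,b)=[a,b]\setminus\set{a,b}$. We write $\End(D)$ for the set of endpoints of $D$, and call $x$ a \emph{cut point} if $D\setminus\set{x}$ is disconnected.

We need two textbook facts \cite[Theorem~10.7 and Proposition~10.9]{Nad}.
\begin{enumerate}
\item[(D1)] The cut points of $D$ are exactly the points of $D\setminus\End(D)$.
\item[(D2)] Connected subsets of $D$ are arcwise connected. Thus a connected set containing $a$ and $b$ contains $[a,b]$.
\end{enumerate}
By (D2), points $a,b\neq x$ lie in different components of $D\setminus\set{x}$ if and only if $x\in[a,b]$. Each component of $D\setminus\set{x}$ is open, by local connectedness. It has $x$ in its closure, since otherwise it would also be closed in $D$.

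\subsection{Dynamical systems}
By a \emph{dynamical system} $(D,f)$ we mean a dendrite $D$ with a continuous map $f\colon D\to D$. The \emph{orbit} of $x$ is the set $\set{f^n(x):n>0}$. A point is \emph{periodic} if it belongs to its own orbit, and $\Per(f)$ is the set of such points.

\section{A cut point with dense orbit forces dense periodic points}

All the work is done in the following lemma, which makes no assumption of transitivity or recurrence.

\begin{lem}\label{lem:arc}
Let $(D,f)$ be a dynamical system on a dendrite, let $x\in D$ and let $m,n>0$. If $x\in[f^m(x),f^n(x)]$, then $[f^m(x),f^n(x)]$ contains a periodic point of $f$.
\end{lem}

\begin{proof}
We may assume that $x$ is not periodic. Then $f^m(x)$ and $f^n(x)$ lie in two different components of $D\setminus\set{x}$, and at least one of these misses $f^{mn}(x)$. By symmetry, suppose that it is the component $U$ containing $f^m(x)$. Put $g=f^m$ and $J=[x,g(x)]$. Then $J\subset[f^m(x),f^n(x)]$ and $J\subset U\cup\set{x}$.

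Since $g(x)\in U$ and $g^n(x)\notin U$, there is $k>0$ such that
\begin{equation}\label{eq:exit}
g^k(x)\in U \quad\text{and}\quad g^{k+1}(x)\notin U.
\end{equation}
The connected set $g^k(J)$ contains both of these points, so it contains $x$. Hence the map $h=g^{k+1}$ satisfies
$$
h(x)\notin U \quad\text{and}\quad g(x)\in h(J).
$$

Order $J$ from $x$ to $g(x)$ and let
$$
A=\set{t\in J : h(t)\in J \text{ and } h(t)\geq t}.
$$
This set is closed, and it is nonempty because $g(x)\in h(J)$. Let $z=\min A$. The connected set $h([x,z])$ contains $h(x)\notin U$ and $h(z)\in U\cup\set{x}$, so it contains $x$. By (D2) it contains $[x,h(z)]$, and in particular $z$. Thus $z=h(s)$ for some $s\in[x,z]$. But then $s\in A$, so $s=z$ and $h(z)=z$.
\end{proof}

The theorem of \cite{AHNO} follows at once.

\begin{thm}\label{main}
Let $(D,f)$ be a dynamical system on a dendrite. If some point $x\in D\setminus\End(D)$ has a dense orbit, then $\Per(f)$ is dense in $D$.
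\end{thm}

\begin{proof}
Let $W$ be any connected open neighborhood of $x$. By (D1), $D\setminus\set{x}$ has two different components. Each meets $W$ in a nonempty open set, so there are points $f^m(x),f^n(x)\in W$, one in each. By (D2) we have $x\in[f^m(x),f^n(x)]\subset W$, and Lemma~\ref{lem:arc} gives a periodic point in $W$.

As $D$ is locally connected, it follows that $x\in\overline{\Per(f)}$. This set is closed and mapped into itself by $f$, so it contains the closure of the orbit of $x$, which is $D$.
\end{proof}

This completes the proof of the theorem. We end by showing that the same argument gives somewhat more.

\begin{cor}\label{cor:cut}
Under the assumptions of Theorem~\ref{main}, the set $\Per(f)\setminus\End(D)$ is dense in $D$.
\end{cor}

\begin{proof}
The orbit of $x$ is infinite, so neither $x$ nor any of its iterates is periodic. The periodic point found in $W$ therefore lies in the open arc $(f^m(x),f^n(x))$, and so it is a cut point. Thus every cut point with dense orbit is a limit of periodic cut points. It remains to find a cut point with dense orbit in a given nonempty open set $G$.

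Fix $i>0$ with $f^i(x)\in G$. Take $W$ in the proof of Theorem~\ref{main} so small that $f^i(W)\subset G$ and $x\notin f^j(W)$ for $1\leq j\leq i$. With the notation of \eqref{eq:exit}, put $a=g(x)\in W$ and $l=km$. Then $x\in[f^l(x),f^l(a)]\subset f^l(W)$, so $l>i$.

By (D2), the arc $I=[f^i(x),f^i(a)]$ lies in $f^i(W)\subset G$, and $f^{l-i}(I)$ contains $[f^l(x),f^l(a)]$. Hence $f^{l-i}(y)=x$ for some $y\in I$. Since $x$ is not periodic, $y$ is not an end of $I$. So $y\in G$ is a cut point, and its orbit contains the orbit of $x$.
\end{proof}

\begin{rem}
Density of periodic points alone does not give the conclusion of Corollary~\ref{cor:cut}. In \cite[Theorem~5.1]{AHNO} there is a transitive dendrite map with dense periodic points, all but one of which are endpoints.
\end{rem}

\end{document}
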